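\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}^1}
\newcommand{\hS}{\widehat{\mathbb{S}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
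\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Mateability of all Fuchsian lattices in all degrees]{Mateability of all Fuchsian lattices in all degrees, and failure of strong orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every uniform Fuchsian lattice can be mated with every polynomial with connected Julia set, with no restriction on the signature or the degree. A non-uniform lattice can be mated with every such polynomial whose Julia set has a repelling periodic cut point or is not contained in the closure of the critical orbits. This includes all quadratic polynomials with connected Julia set.

The matings come from piecewise M\"obius coverings of the circle, which we construct in every degree. For a non-uniform lattice, their grand orbits are exactly the orbits of the group. For a uniform lattice a single orbit splits in two, and we show that some orbit must always split.
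\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fatou \cite{Fat29} suggested that rational maps and Kleinian groups belong to a single theory. The first dynamical systems that combine the two were found by Bullett and Penrose \cite{BP94}, who mated the modular group with quadratic polynomials (see also \cite{BL20}). This paper asks which Fuchsian lattices can be combined with which polynomials in the framework introduced by Mj and Mukherjee \cite{MM23}.

\subsection*{The orbit equivalence framework}
Let $G$ be a Fuchsian lattice. A circle map $A$ is \emph{piecewise-$G$} if it acts by an element of $G$ on each arc of a finite partition. It is \emph{strongly} (respectively, \emph{weakly}) \emph{orbit equivalent} to $G$ if the grand orbit of every (respectively, almost every) point is its $G$-orbit. Suppose also that $A$ is a Markov covering map, topologically conjugate to $z^d$, whose left and right multipliers agree at each periodic point. Then $A$ is called \emph{mateable} (respectively, \emph{weakly mateable}). A \emph{mating} of $G$ with a degree $d$ polynomial $P$ is a degenerate polynomial-like map that behaves like $P$ on its filled Julia set and like a weakly mateable map outside; see Definition~\ref{mating_def}.

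Matings for various genus zero lattices with cusps were constructed in \cite{MM23,MM25,LLM24,LMM26b}, in some cases with circle maps that are only piecewise analytic. In \cite{LLM24} the polynomial may be geometrically finite, or periodically repelling and finitely renormalizable. The work closest to ours is that of Luo, Mj and Mukherjee \cite[Theorem~A]{LMM26a}, which treats arbitrary genus. It has three restrictions.
\begin{enumerate}[(a),leftmargin=8mm]
\item Uniform lattices of type $(0,3)$ and $(1,1)$ are excluded.
\item The degree of $P$ is a number $d_0$ produced by the construction.
\item If $G$ is non-uniform, then $P$ must be hyperbolic.
\end{enumerate}

\subsection*{Every lattice, every degree}
We remove (a) and (b), and we weaken (c). Call a polynomial $P$ with connected Julia set $\cJ(P)$ \emph{exceptional} if the closure of its critical orbits contains $\cJ(P)$ and, in addition, no repelling periodic point is the landing point of two external rays.

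\begin{thmx}\label{thmA}
Let $G$ be a Fuchsian lattice, and let $P$ be a polynomial of any degree $d\geq2$ with connected Julia set.
\begin{enumerate}[leftmargin=8mm]
\item If $G$ is uniform, then $G$ and $P$ can be mated.
\item If $G$ is non-uniform and $P$ is not exceptional, then $G$ and $P$ can be mated.
\end{enumerate}
\end{thmx}

A polynomial is not exceptional if it is geometrically finite, if all its fixed points are repelling, or if it is quadratic (Proposition~\ref{nonexc_prop}; the last case uses a theorem of Dudko and Lyubich). So every Fuchsian lattice can be mated with $z^2+c$ for every $c$ in the Mandelbrot set. We know of no exceptional polynomial, but we cannot remove the hypothesis from~(2).

\subsection*{Optimal circle coverings}
Theorem~\ref{thmA} rests on a new supply of circle maps.

\begin{thmx}\label{thmB}
For every Fuchsian lattice $G$ and every $d\geq 2$ there is a weakly mateable map $A$ of degree $d$ with the following properties.
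\begin{enumerate}[leftmargin=8mm]
\item If $G$ is non-uniform, then $A$ is strongly orbit equivalent to $G$. If $G$ has $k$ cusps, the parabolic cycles of $A$ can be made to correspond to any $k$ prescribed cycles of $z^d|_{\bS}$.
\item If $G$ is uniform, then one $G$-orbit is the union of two grand orbits of $A$, and every other $G$-orbit is a grand orbit. The orbit that splits can be that of any prescribed hyperbolic fixed point.
\end{enumerate}
\end{thmx}

In \cite[Theorem~B]{LMM26a}, strong orbit equivalence is obtained for torsion-free non-uniform lattices, again in one degree. Whether a uniform lattice can have a strongly orbit equivalent covering is left open in \cite[Remark~1.2]{LMM26a}. The answer is no, so one exceptional orbit is the fewest possible.

\begin{thmx}\label{thmC}
No continuous piecewise M\"obius map of the circle is strongly orbit equivalent to a uniform Fuchsian lattice. Hence a lattice admits a mateable map if and only if it is non-uniform.
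\end{thmx}

The method also extends \cite[Theorem~8.7]{MM23} and \cite[Corollary~1.1]{LMM26a}, which concern torsion-free non-uniform lattices.

\begin{cor}\label{oe_cor}
If two Fuchsian lattices are both uniform or both non-uniform, then some homeomorphism of $\bS$ carries the orbits of one onto the orbits of the other.
\end{cor}

\subsection*{Proof techniques and discussions}

\subsubsection*{Generators in place of Bowen--Series maps}
Earlier constructions modify a particular Bowen--Series map \cite{BS79}, which ties the degree to the signature. We work instead with the groupoid of germs of $G$, and with any piecewise map that generates it. In \S\ref{surgery_sec} we show that a generator can be altered on short arcs so that it becomes continuous and has any sufficiently large degree. We apply this both to $G$ and to $z^d$. The two resulting coverings have the same degree, so they are conjugate, and the conjugacy turns $z^d$ into a piecewise-$G$ map.

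The model for this is Thurston's description of Thompson's group $T$ by piecewise-$\mathrm{PSL}_2(\Z)$ maps (see \cite{CFP96}); compare also \cite{MaMa14} and \cite[Lemma~8.6]{MM23}. Our alterations are versions of Nielsen moves, and of edge sliding in graphings \cite{Gab00}.

\subsubsection*{Cutting along a closed geodesic}
For a uniform lattice we first discard some germs, so that one orbit splits in two. This splitting appears in \cite[\S3]{LMM26a} for a discontinuous map obtained by pinching a separating simple curve. Our construction is suggested by Birkhoff sections of Anosov flows \cite{Fri83}. It works with any closed geodesic, so it reaches the types $(0,3)$ and $(1,1)$.

\subsubsection*{Surgery}
The passage from $A$ to a mating follows \cite[\S5.3]{LMM26a} in the uniform case, and the parabolic surgery of Ha\"issinsky \cite{Hai98} and \cite{LMMN25} in the non-uniform case. Two ingredients let us leave the hyperbolic setting. One is the freedom to place the parabolic cycles. The other is an area estimate near a repelling cycle that may be accumulated by recurrent critical orbits (Proposition~\ref{tame_prop}).

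\section{Groupoids of germs and their generators}\label{gen_sec}

In this section, we attach to each lattice a groupoid of germs and find a discontinuous generator for it.

\subsection{One-sided points and generators}
Let $\hS=\bS\times\{+,-\}$. We think of $x^+$ as $x$ approached from the right (the counterclockwise side), and of $x^-$ as $x$ approached from the left. For a closed arc $I=[a,b]$, put
\[
\widehat I=\{x^+:x\in[a,b)\}\cup\{x^-:x\in(a,b]\}.
\]
These sets form a basis of compact open sets for a compact Hausdorff topology on $\hS$.

A \emph{groupoid} $\cH$ will be a set of germs of orientation-preserving real-analytic local diffeomorphisms of $\bS$. It must contain the identity germs, be closed under composition and inversion, and be open: if the germ of $\gamma$ at $x$ is in $\cH$, so are its germs at nearby points. The orbit of $x$ is denoted by $\cH x$.

A \emph{piecewise-$\cH$ map} $f$ is given by finitely many closed arcs with disjoint interiors and, on each, an analytic map whose germs lie in $\cH$. It need not be continuous. It has a germ $f_\xi\in\cH$ at each one-sided point $\xi$, and it acts continuously on one-sided points, preserving signs. We identify $\bS$ with $\R/\Z$, and call a real-valued map piecewise-$\cH$ if its projection is. By analyticity, the maximum and minimum of two such maps on a closed arc are piecewise-$\cH$.

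Let $f$ be defined on the whole circle. A \emph{path} is a finite sequence of steps, each going from some $\xi\in\hS$ to $f(\xi)$, or from $f(\xi)$ back to $\xi$. In both cases the step \emph{uses} $\xi$. The path \emph{represents} the composition of the corresponding germs $f_\xi^{\pm1}$. After cancellation, it has the form $f^{-m}\circ f^n$. Paths are \emph{stable}: if a path from $\xi$ represents $\gamma$, then a path of the same length from any nearby point of $\hS$ represents $\gamma$ there, and it uses nearby points.

\begin{defn}
A piecewise-$\cH$ map is a \emph{generator} of $\cH$ if, for each $x\in\bS$, every germ of $\cH$ at $x$ is represented by a path from $x^+$ and by a path from $x^-$. A groupoid is \emph{admissible} if it has a generator, all its orbits are dense, and infinitely many orbits have non-trivial isotropy.
\end{defn}

The grand orbit of $x^\pm$ under a generator is $\{y^\pm:y\in\cH x\}$. The basic example is the groupoid $\cT_d$ generated by the germs of $m_d(x)=dx$ on $\R/\Z$. It is admissible.

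\begin{lem}\label{basic_lem}
Let $f$ be a generator of an admissible groupoid.
\begin{enumerate}[leftmargin=8mm]
\item If $x^\pm$ is periodic, then its return germ generates the isotropy group of $x$ and is repelling on the corresponding side.
\item An orbit with non-trivial isotropy contains exactly one cycle of each sign. Other orbits contain none.
\item If $f$ is continuous, then it is topologically conjugate to $m_D$ for some $D\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x^+$ have period $q$ and return germ $\rho$. A path from $x^+$ to itself reduces to $f^{-m}f^n$ with $m\equiv n \pmod q$, so it represents a power of $\rho$. If $\rho$ is not repelling on the right, then by analyticity $\rho(I)\subset I$ for all short arcs $I=[x,b]$. Two points of $\Int I$ in the same orbit then differ by a power of $\rho$. This contradicts the density of orbits.

(2) A path $f^{-m}f^n$ from $x^\pm$ to itself represents a non-trivial germ only if $m\neq n$, and then $x^\pm$ is preperiodic. A grand orbit contains at most one cycle. The last claim follows from (1).

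(3) The map $f$ is a covering with a periodic point and dense grand orbits, so its degree $D$ is at least $2$. Take the monotone semiconjugacy to $m_D$. The interiors of its non-degenerate fibers form an open, completely invariant, proper subset of $\bS$. Since grand orbits are dense, this set is empty.
\end{proof}

\subsection{Non-uniform lattices}
For non-uniform $G$, let $\cH_G$ be the groupoid of all germs of elements of $G$.

\begin{prop}\label{nonunif_prop}
The groupoid $\cH_G$ is admissible.
\end{prop}
\begin{proof}
Only the existence of a generator needs proof. The construction of \cite{EP88}, applied to a $G$-invariant family of horoballs, gives a locally finite $G$-invariant tessellation of $\D$ by ideal polygons. Its vertices are cusps and it has finitely many orbits of edges.

Let $e$ be an edge with a transverse orientation. Its stabilizer is trivial. Let $I(e)$ be the arc on its positive side. The other edges of the polygon on that side, oriented outwards, are the \emph{children} of $e$; their arcs partition $I(e)$. For $\xi\in\widehat{I(e)}$, the descendants of $e$ whose arcs contain $\xi$ form the \emph{ray} from $e$ to $\xi$. The arcs along a ray shrink and edges do not cross, so any two rays to $\xi$ eventually coincide.

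Any proper closed arc can be moved by $G$ into any open arc. So we can choose representatives $e_1,\dots,e_r$ of the orbits of oriented edges whose arcs are pairwise disjoint. For each child $e$ of some $e_i$, let $f$ act on $I(e)$ by the element taking $e$ to its representative. Cut the rest of the circle into short arcs, and let $f$ map each of them into $I(e_1)$ by an element of $G$. For $\xi\in\widehat{I(e_i)}$, the germ $(f^n)_\xi$ takes the $n$-th edge of the ray from $e_i$ to $\xi$ to its representative.

We must represent $g\in G$ by a path from $\xi$. After applying $f$ once at each end, we may assume that $\xi\in\widehat{I(e_i)}$ and $g\xi\in\widehat{I(e_j)}$. The rays from $e_i$ and $g^{-1}e_j$ to $\xi$ share an edge. Hence $(f^n)_\xi=(f^m)_{g\xi}\circ g$ for some $m,n$.
\end{proof}

\subsection{Uniform lattices}
Let $G$ be uniform, and let $L$ be the $G$-orbit of an oriented axis of a hyperbolic element. Write $\ell^-$ and $\ell^+$ for the initial and terminal points of $\ell\in L$. The points $\ell^+$ are distinct and form one orbit $O$. Only finitely many members of $L$ meet any compact set. Fix $o\in\D$ with trivial stabilizer, lying on no member of $L$. Split $O=O_l\sqcup O_r$ according to whether $o$ lies to the left or to the right of $\ell$.

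Let $\cH_G$ consist of all germs of elements of $G$, except those taking a point of $O_l$ to $O_r$ or conversely. Thus the germ of $g$ at $x$ is excluded exactly when $x=\ell^+$ for some $\ell\in L$ separating $o$ from $g^{-1}o$. Each $g$ has finitely many excluded germs, so $\cH_G$ is a groupoid. Its orbits are $O_l$, $O_r$ and the remaining $G$-orbits. Its isotropy groups are the full stabilizers in $G$.

\begin{prop}\label{unif_prop}
The groupoid $\cH_G$ is admissible.
\end{prop}
\begin{proof}
Fix $\ell\in L$ and an open arc $I$. Choose a hyperbolic $g\in G$ with attracting point in $I$ and repelling point strictly to the left of $\ell$. Then $g^n\ell^+\in I\cap O_l$ for large $n$. So $O_l$ is dense, and likewise $O_r$. It remains to construct a generator.

\smallskip
\noindent\emph{Slits.} Given $x\in\bS$, pass to the upper half-plane with $x=\infty$. Call $x$ \emph{generic} if it is not an endpoint of a member of $L$, the points of $Go$ have distinct heights, and none of them lies vertically above some $\ell^-$. The non-generic points form a countable invariant set. For generic $x$, the \emph{slit} of $\ell$ is the vertical segment with foot $\ell^-$ and height $\delta|\ell^+-\ell^-|$. Here $\delta\leq 1/2$ is a constant.

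Choose $\varrho$ so that every hyperbolic disk of radius $\varrho$ meets $Go$, and put $W=e^{2\varrho}$. If $\delta$ is small, there is a constant $M$ such that for all generic $x$ and all $y>0$:
\begin{enumerate}[leftmargin=10mm]
\item[(S1)] the feet of two slits of height at least $y$ are at least $Wy$ apart;
\item[(S2)] every real interval of length $My$ contains the foot of a slit of height at least $y$.
\end{enumerate}
Indeed, suppose that $\ell,\ell'$ violate (S1), and apply $w\mapsto(w-\ell^-)\sqrt\delta/y$. As $\delta\to0$, both geodesics tend to the oriented imaginary axis. This is impossible for small $\delta$, since $G$ is cocompact and $L$ is locally finite.

For (S2), let $I$ be an interval and let $z$ be the point at height $|I|$ above its midpoint. Move $z$ into a fixed compact set by $G$. Then $I$ becomes an arc of definite length, which contains $\ell^-$ for some $\ell$ in a fixed finite subset of $L$. So there is $\ell\in L$ with $\ell^-\in I$ passing within bounded distance of $z$. Its slit has height at least a constant times $|I|$.

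\smallskip
\noindent\emph{Successors.} For $v,w\in Go$, write $v\prec w$ if $\im v<\im w$ and no slit of height at least $\im w$ has its foot between $\re v$ and $\re w$. This relation is transitive. If $v\prec w$, $v\prec w'$ and $\im w<\im w'$, then $w\prec w'$. By (S2), $v\prec w$ implies $|\re v-\re w|\leq M\im w$. By (S1) and the choice of $W$,
\begin{equation}\label{succ_eq}
\text{for each } y\geq\im v \text{ there is } w\succ v \text{ with } y<\im w<(W+1)y.
\end{equation}
Hence there is a lowest point $s_x(v)\succ v$, at uniformly bounded distance from $v$, and the iterates $s_x^n(v)$, $n\geq1$, enumerate all $w\succ v$. The construction is $G$-equivariant.

Put $f(x)=g^{-1}x$, where $go=s_x(o)$. From now on normalize $o=i$, using a rotation about $o$ to send $x$ to $\infty$. If a slit is taller than $o$ and has its foot in a bounded interval, then its geodesic passes within bounded distance of $o$. So $g$ is determined by finitely many comparisons among a fixed finite set of orbit points and slits. These are inequalities between rational functions of a coordinate on $\bS$. Therefore $f$ extends to a piecewise-$G$ map. By equivariance, for generic $x$ the germ of $f^n$ at $x$ is $g_n^{-1}$, where $g_no=s_x^n(o)$.

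Suppose that $\ell\in L$ separates $o$ from $go$. For generic $x$ near $\ell^+$, the slit of $\ell$ is very tall and stands between these two points, so $o\not\prec go$. Hence $f$ is piecewise-$\cH_G$.

\smallskip
\noindent\emph{Generation.} Let the germ of $g$ at $x_0$ lie in $\cH_G$, and put $v=g^{-1}o$. We claim that for generic $x$ near $x_0$, the slits standing between $o$ and $v$ have uniformly bounded height. Otherwise there are $x_n\to x_0$ and such slits, with heights tending to infinity. Their geodesics meet a fixed compact set, so we may assume that they all equal one $\ell$. Then $\ell^+=x_0$ and $\ell$ separates $o$ from $v$, a contradiction.

By the claim and \eqref{succ_eq}, there is $w$ at bounded distance from $o$ with $o\prec w$ and $v\prec w$. So $s_x^n(o)=s_x^m(v)$ with $m,n$ bounded. This says that $f^n=f^m\circ g$ near $x$. Letting $x$ tend to $x_0$ from either side, we obtain paths from $x_0^+$ and $x_0^-$ that represent $g$.
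\end{proof}

\section{Surgery on generators}\label{surgery_sec}

The main result of this section says that all admissible groupoids look alike when germs are read one side at a time.

\begin{theorem}\label{universal_thm}
Let $\cH$ and $\cH'$ be admissible groupoids. In each, mark $k\geq1$ distinct orbits with non-trivial isotropy. Then there is an orientation-preserving homeomorphism $h$ of $\bS$ that carries $\cH'$-orbits onto $\cH$-orbits, carries marked orbits onto marked orbits in some order, and conjugates every continuous generator of $\cH'$ to a continuous generator of $\cH$.
\end{theorem}

Until the proof of the theorem, $f$ is a generator of an admissible groupoid $\cH$. Each statement has a mirror image, with the two signs exchanged.

\subsection{Changing a generator on a short arc}

\begin{lem}\label{exchange_lem}
Let $B$ be a closed arc, and let $f_1$ be a piecewise-$\cH$ map that agrees with $f$ off $\widehat B$. Suppose that for each $\xi\in\widehat B$, the germ $(f_1)_\xi\circ f_\xi^{-1}$ is represented by an $f$-path from $f(\xi)$ that uses no point of $\widehat B$. Then $f_1$ is a generator.
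\end{lem}
\begin{proof}
Such a path is also an $f_1$-path. So every $f_\xi$ is represented by an $f_1$-path from $\xi$.
\end{proof}

Let $\alpha^+$ have period $q$, and let $\phi$ be the inverse of its return germ. By Lemma~\ref{basic_lem}, every sufficiently short arc $V=[\alpha,a]$ has the following properties: $\phi$ is defined on $V$; the arcs $\phi^n(V)$ decrease to $\alpha$; the map $f^q$ agrees with $\phi^{-1}$ on $\phi(V)$; and the arcs $f^j(\phi(V))$, $0<j<q$, miss $V$. We call $V$ an \emph{anchor}, and put $C=\bigcup_{0\leq j<q}f^j(\phi(V))$. The germs of $\phi$ on $\widehat V$ are represented by paths that use only points of $C$.

Fix $c\in\bS$. Call a germ at a one-sided point $\xi$ \emph{free} if it is represented by a path from $\xi$ that does not use $c^+$. Freeness is an open condition, and is preserved by composition and inversion. It is automatic if $\xi$ has sign $-$ or lies outside the orbit of $c$. We call $c$ \emph{accessible} if $c\notin C\cup\cH\alpha$ and, for every $y\in\cH c$, some free germ at $y^+$ takes $y$ into $\Int V$.

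\begin{lem}\label{long_lem}
Let $c$ be accessible and let $s<t$ be real numbers. There are a closed arc $T\subset\Int V$ and an increasing continuous piecewise-$\cH$ map $\psi:T\to\R$, all of whose germs are free, with $\psi(T)\supset[s,t]$.
\end{lem}
\begin{proof}
We build the graph of $\psi$ as a staircase. Every $y\in\bS$ has a neighborhood that is mapped into $\Int V$ by an analytic map with free germs. This follows from accessibility if $y\in\cH c$, and from density of orbits otherwise. So we can find real numbers $z_0<\dots<z_r$ projecting to $\cH\alpha$, with $z_0\leq s$ and $z_r\geq t$, closed intervals $W_i$ with $[z_{i-1},z_i]\subset\Int W_i$, and analytic embeddings $\omega_i:W_i\to\Int V$ with free germs.

Choose $t_1<\dots<t_r$ in $\cH\alpha\cap\Int V$. Let $\kappa_i$ and $\chi_i$ be germs of $\cH$ taking $\alpha$ to $t_i$ and to $z_i$, respectively. They are free near $\alpha^+$, since $c\notin\cH\alpha$. The germs of $\phi$ are free, since $c\notin C$. For large $n$, define
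\[
\sigma_i=(\kappa_i\circ\phi^n\circ\omega_i)^{-1}:T_i\to W_i\quad(1\leq i\leq r),\qquad
\theta_i=\chi_i\circ\phi^n:V\to\R\quad(1\leq i<r).
\]
The arcs $T_i$ are tiny and close to $t_i$, and the intervals $\theta_i(V)$ are tiny and close to $z_i$. Put $\theta_0=-\infty$ and $\theta_r=+\infty$. Let $\psi=\min(\max(\theta_{i-1},\sigma_i),\theta_i)$ on $T_i$, and $\psi=\theta_i$ between $T_i$ and $T_{i+1}$. This map has the required properties.
\end{proof}

\begin{lem}\label{bridge_lem}
Let $c$ be accessible and $f(c^+)=u^+$. Let $\gamma$ be a free germ at $u^+$, let $v=\gamma(u)$, and choose real lifts $\tilde v<\tilde u$. Then there are arbitrarily short arcs $B=[c,b]$ and generators $f_1$ such that $f_1=f$ off $\widehat B$, $f_1(c^+)=v^+$, and $f_1$ has no discontinuity in $(c,b]$. The increment of a lift of $f_1$ over $B$ exceeds that of $f$ by $\tilde u-\tilde v$.
\end{lem}
\begin{proof}
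Choose $s<\tilde v$ and $t>\tilde u$, and let $\psi$ be given by Lemma~\ref{long_lem}. On a short arc $U=[c,c']$, let $\tilde f$ and $\tilde g$ be the lifts of $f$ and $\gamma\circ f$ that start at $\tilde u$ and $\tilde v$. We take $U$ so short that it misses $C$, that $f$ has no discontinuity in $(c,c']$, and that $s<\tilde g<\tilde f<t$ on $U$. By stability of paths and compactness, we may also assume that all germs of $\psi$, and the germs of $\gamma$ on $f(\widehat U)$, are represented by paths that avoid $\widehat U$.

Pick $x_0\in\cH\alpha\cap\Int U$. The forward orbit of $x_0^+$ is finite. Among its points in $\Int U$, let $x^+$ be the closest to $c$. Since $U$ misses $C$, the point $x^+$ is not periodic. So no $f^j(x^+)$, $j\geq1$, lies in $[c,x]$. Choose $k\geq1$ with $f^k(x^+)=\alpha^+$, and consider
\[
\sigma=\psi\circ\phi^{-n}\circ f^k .
\]
For large $n$, this is an increasing map, with image containing $[s,t]$, on a tiny arc $T'=[b',b]$ just to the right of $x$. The arcs $f^j(T')$, $1\leq j\leq k$, miss $B=[c,b]$.

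Let $f_1$ be the projection of $\tilde g$ on $[c,b']$, and of $\min(\max(\tilde g,\sigma),\tilde f)$ on $T'$. The second formula equals $\tilde g$ at $b'$ and $\tilde f$ at $b$. For $\xi\in\widehat B$, the germ $(f_1)_\xi\circ f_\xi^{-1}$ is a germ of $\gamma$, of the identity, or of $\psi\circ\phi^{-n}\circ f^{k-1}$. Each is represented by a path avoiding $\widehat B$. Apply Lemma~\ref{exchange_lem}.
\end{proof}

\begin{lem}[Winding]\label{wind_lem}
For every anchor $V$ and every $n\geq1$, there is a generator $f_1$ with the same discontinuities as $f$ that differs from $f$ only on a closed arc $E\subset\Int V\setminus C$. The map $f_1$ is continuous on $E$ and makes $n$ more turns than $f$ there.
\end{lem}
\begin{proof}
Choose an orbit with trivial isotropy that contains no discontinuity, and two of its points $c,c'\in\Int V\setminus C$. The orbit contains no cycle. So, after exchanging $c$ and $c'$ if necessary, the forward orbit of $c'^+$ misses $c^+$.

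Let $y\in\cH c$. If the forward orbit of $y^+$ contains $c^+$, follow it until it arrives there. Otherwise it merges with the forward orbit of $c'^+$. In both cases we reach $\Int V$ without using $c^+$. Thus $c$ is accessible. Apply Lemma~\ref{bridge_lem} with $\gamma=\mathrm{id}$ and $\tilde v=\tilde u-n$.
\end{proof}

\begin{lem}[Redirection]\label{redirect_lem}
Let $c\in\bS$ and $v\in\cH c$. Suppose that $c^+$ is periodic, or that the forward orbit of $v^+$ misses $c^+$. Let $Z\subset\hS\setminus\{c^+\}$ be finite. Then there is a generator $f_1$ with $f_1(c^+)=v^+$ that agrees with $f$ on $Z$ and has no new discontinuity, except possibly at $c$.
\end{lem}
\begin{proof}
In either case, some path from $f(c^+)$ to $v^+$ does not use $c^+$. Add the points that it uses to $Z$. Choose a periodic point $\alpha^+$ whose orbit avoids $c$ and the points underlying $Z$. Choose an anchor $V$ at $\alpha$ so short that $V\cup C$ avoids them too.

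Apply Lemma~\ref{wind_lem} with $n=1$. This changes neither the anchor nor the chosen path. Now every $y^+$ has a preimage in $\widehat E$, and $E\subset\Int V$. So $c$ is accessible for the new generator. Apply Lemma~\ref{bridge_lem}, with $B$ so short that $\widehat B$ misses $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{universal_thm}}
We improve a generator $f$ of $\cH$ in three steps.

\smallskip
\noindent\emph{Step 1: continuity.} Suppose that $f$ has a discontinuity $c_0$. We claim that some discontinuity $c$ satisfies the hypothesis of Lemma~\ref{redirect_lem} with $v^-=f(c^-)$. Follow the forward orbit of $c_0^-$. If it meets the discontinuities only finitely many times, let $c$ be the last one met. Then $v^+$ and $v^-$ follow the same points, and these do not include $c$.

Otherwise some cycle of sign $-$ contains a discontinuity. By Lemma~\ref{basic_lem}(2), the same orbit contains a cycle of sign $+$. This cycle also contains a discontinuity $c$, since otherwise it would give a second cycle of sign $-$. Then $c^+$ is periodic, which proves the claim.

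Lemma~\ref{redirect_lem} with $Z=\{c^-\}$ removes the discontinuity at $c$ and creates no other. By induction we may assume that $f$ is continuous.

\smallskip
\noindent\emph{Step 2: fixed points.} Choose a periodic point $p$ in a marked orbit. Use Lemma~\ref{redirect_lem} to send $p^+$ to itself, keeping the cycle of $p^-$. Then use its mirror image to send $p^-$ to itself, keeping the image of $p^+$. In both moves, also keep the cycles in the other marked orbits. The result is continuous and fixes $p$. So we may assume that the marked orbits contain fixed points $p_1,\dots,p_k$, listed in cyclic order.

\smallskip
\noindent\emph{Step 3: degrees.} The increment of a lift of $f$ over $[p_i,p_{i+1}]$ is the length of this arc plus an integer $n_i$. By Lemma~\ref{basic_lem}(3), periodic points are dense, so the interior of each of these arcs contains an anchor. By Lemma~\ref{wind_lem}, we can increase each $n_i$ independently by any amount.

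\smallskip
Do the same for $\cH'$. We obtain continuous generators $f$ and $f'$ with the same vector $(n_1,\dots,n_k)$. Both are conjugate to $m_D$, where $D=1+\sum n_i$. If the conjugacy sends $p_1$ to $0$, then it sends $p_i$ to $(n_1+\dots+n_{i-1})/(D-1)$. So there is a conjugacy $h$ from $f'$ to $f$ that matches the marked fixed points.

The map $h$ carries paths to paths. It therefore conjugates the one-sided restrictions of germs of $\cH'$ bijectively to those of $\cH$. If $g$ is a continuous generator of $\cH'$, then every one-sided germ of $h\circ g\circ h^{-1}$ comes from $\cH$. By compactness of $\hS$ this map is piecewise-$\cH$, and it is a generator. \qed

\subsection{Proofs of Theorem~\ref{thmB} and Corollary~\ref{oe_cor}}\label{proofB_subsec}
Apply Theorem~\ref{universal_thm} to $\cH=\cH_G$ and $\cH'=\cT_d$. In the non-uniform case, mark the $k$ orbits of cusps and the grand orbits of the prescribed cycles. In the uniform case, let $L$ contain the axis ending at the prescribed point, and mark any one orbit with non-trivial isotropy on each side.

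The map $A=h\circ m_d\circ h^{-1}$ is a continuous generator of $\cH_G$, so its grand orbits are as claimed. Each break-point is fixed by a non-trivial element of $G$, so it is preperiodic. Hence the break-points lie in $h(\frac1N\Z/\Z)$ for some $N>d$, and this set gives a Markov partition. By Lemma~\ref{basic_lem}(1),
\begin{equation}\label{sym_eq}
\begin{gathered}
\text{at a periodic point of $A$, each one-sided return map generates}\\
\text{the stabilizer in $G$ and is repelling on its own side.}
\end{gathered}
\end{equation}
So the two return maps are the same hyperbolic element, or mutually inverse parabolic elements. In both cases the multipliers agree. This proves Theorem~\ref{thmB}.

For the corollary, apply Theorem~\ref{universal_thm} to the groupoids of the two lattices. If they are uniform, mark $O_l$ and $O_r$ in each. \qed

\section{Failure of strong orbit equivalence}

In this section, we prove Theorem~\ref{thmC}. The idea is that for a uniform lattice, equality of orbits forces equality of germs, and this would make the group look like a tree.

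\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that a continuous piecewise M\"obius map $f$ is strongly orbit equivalent to a uniform lattice $G$. Each piece agrees with some element of $G$ at uncountably many points, so $f$ is piecewise-$G$.

Give $\cG=G\times\hS$ the product topology and the partial multiplication $(g',g\xi)(g,\xi)=(g'g,\xi)$. Let $\cL_0$ be the set of pairs $(g,\xi)$ such that a path from $\xi$ represents $g$. This is an open subgroupoid, and by assumption it has the same orbits on $\hS$ as $G$. Fix a finite symmetric generating set $\Sigma$ of $G$. The compact set $\Sigma\times\hS$ generates $\cG$.

\smallskip
\noindent\emph{Step 1: $\cL_0\neq\cG$.} Otherwise, by compactness, the elements of $\Sigma\times\hS$ are represented by paths of bounded length. Take $x$ with trivial stabilizer. The graph on $Gx$ with edges $\{y,f(y)\}$ is then bi-Lipschitz equivalent to a Cayley graph of $G$. It is connected and has at most one cycle. So $G$ is quasi-isometric to a tree. This is absurd, since its Gromov boundary is a circle.

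\smallskip
\noindent\emph{Step 2: reduction to finitely many missing generators.} As $\Sigma\times\hS$ is compact, Zorn's lemma gives a maximal proper open subgroupoid $\cL\supset\cL_0$. Let $Z=\cG\setminus\cL$. If $(g,\xi)\in Z$, then some $(g',\xi)\in\cL$ has $g'\xi=g\xi$, so $\xi$ has non-trivial stabilizer. Thus the closed set $Z$ is countable, and by Baire's theorem it has an isolated point.

Let $Z'$ be the set of non-isolated points of $Z$. A pair $(g,\xi)$ lies outside $Z'$ exactly when $(g,\eta)\in\cL$ for all $\eta\neq\xi$ near $\xi$. So $\cG\setminus Z'$ is an open subgroupoid that strictly contains $\cL$. By maximality, $Z'=\emptyset$. Hence there is a finite set $Y\subset\hS$ such that $(s,\eta)\in\cL$ for all $s\in\Sigma$ and all $\eta\notin Y$.

\smallskip
\noindent\emph{Step 3: the contradiction.} Take $(g,\xi)\in Z$. The stabilizer of $\xi$ is generated by a hyperbolic element $u$. Fix $o\in\D$. The elements $k$ with $k\xi\in Y$ form finitely many cosets of $\langle u\rangle$. For all of them, $k^{-1}o$ lies in a fixed neighborhood of the axis of $u$.

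Choose $k$ with $k^{-1}o$ very far from the axis, and join $k^{-1}o$ to $u^{-1}k^{-1}o$ by a curve equidistant from the axis. By cocompactness there are $k=k_0,k_1,\dots,k_n=ku$, with $k_{i+1}k_i^{-1}\in\Sigma$, such that the points $k_i^{-1}o$ stay within a distance of this curve that is independent of $k$. Then no $k_i\xi$ lies in $Y$. Multiplying the pairs $(k_{i+1}k_i^{-1},k_i\xi)$ gives $(kuk^{-1},k\xi)\in\cL$.

So $\cL$ contains the whole isotropy group at $k\xi$. It is also transitive on $G\xi$. It therefore contains $(g,\xi)$, a contradiction. The last assertion of the theorem now follows from Theorem~\ref{thmB}.
\end{proof}

\section{Matings of Fuchsian lattices with polynomials}

In this section, we prove Theorem~\ref{thmA}. Let $A=h\circ m_d\circ h^{-1}$ be a map from \S\ref{proofB_subsec}. Choose $N=d^{l}(d^{p}-1)>2d$ so that $h(\frac1N\Z/\Z)$ contains all break-points and all periodic cusps.

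The points of $h(\frac{1}{Nd^n}\Z/\Z)$ are the \emph{vertices of level $n$}. They cut the circle into \emph{arcs of level $n$}. Each arc has $d$ \emph{children} of the next level. Let $D_I\subset\D$ be the closed half-plane over an arc $I$, and let $\cD_n$ be the union of the half-planes of level $n$. Each M\"obius piece of $A$ extends to the half-planes over it. This defines $A$ on $\cD_0$, and $A$ maps each half-plane of level $n+1$ onto one of level $n$.

\subsection{Conformal matings}
We recall the definitions from \cite[\S5.2]{LMM26a}. A \emph{pinched polygon} is a subset of the sphere with piecewise smooth boundary that is homeomorphic to the quotient of a closed disk by a finite lamination. Its \emph{singular points} are its corners and cut points. A \emph{degenerate polynomial-like map} is a continuous degree $d$ map $F:\fP_1\to\fP_2$ between pinched polygons $\fP_1\subset\fP_2$ with the following properties.
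\begin{itemize}[leftmargin=8mm]
\item It is proper and holomorphic from each interior component onto an interior component.
\item The two boundaries meet exactly at the singular points of $\fP_2$, and these are singular points of the same kind for $\fP_1$.
\item The singular points of $\fP_1$ are the preimages of those of $\fP_2$.
\end{itemize}
Its filled Julia set $\cK(F)$ consists of the points that never leave $\fP_1$.

\begin{defn}\label{mating_def}
The map $F$ is a \emph{mating} of $G$ and $P$ if, for some weakly mateable map $A$ of $G$,
\begin{enumerate}[(I),leftmargin=10mm]
\item a conformal map $\widehat\C\setminus\cK(F)\to\D$ conjugates $F$ to the piecewise M\"obius extension of $A$, and
\item $F|_{\cK(F)}$ is conjugate to $P|_{\cK(P)}$ by a homeomorphism that is conformal on the interior.
\end{enumerate}
\end{defn}

\subsection{An equivariant extension of the conjugacy}
Let $\M=\{\im w>0\}/\Z\cup\{i\infty\}$. This is a conformal disk on which $m_d(w)=dw$ is conjugate to $z^d$. For $\theta\in\R/\Z$, put
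\[
S_n(\theta)=\{\theta+re^{i\varphi}:0<r\leq e^{-n},\ |\varphi-\pi/2|\leq\pi/4\}.
\]
For an arc $I$, let $N^0_I\subset\M$ be the closed trapezoid over $h^{-1}(I)$ whose base angles are $\pi/4$ and whose height is a quarter of its base. Let $\cN$ be the union of the trapezoids of level $1$. Outside a compact set, $\M\setminus\cN$ consists of sectors at the vertices of level $1$.

\begin{prop}\label{ext_prop}
There is a locally quasiconformal homeomorphism $H:\M\to\D$ with the following properties.
\begin{enumerate}[leftmargin=8mm]
\item $H(N_I^0)\subset D_I$ for every arc $I$, and $A\circ H=H\circ m_d$ on $\cN$.
\item If $h(\theta)$ is a vertex of level $1$, then a sequence in $\M\setminus\cN$ tends to $\theta$ if and only if its image tends to $h(\theta)$.
\item There is $C$ such that, for large $n$, every point where the dilatation of $H$ exceeds $Cn$ is mapped by an iterate of $m_d$ into some $S_n(\theta)$ with $h(\theta)$ a periodic cusp. In particular, $H$ is quasiconformal if $G$ is uniform.
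\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: trapezoids in $\D$.} Every vertex $a$ has an infinite cyclic stabilizer. Let $T_a$ be a small horoball at $a$ if $a$ is a cusp, and a thin neighborhood of the axis of the stabilizer otherwise. Choose these sets equivariantly. Near $a$ we use an upper half-plane coordinate $w$ with $a=\infty$.

Let $I=[a,b]$ have level $0$, and let $J$ be its first child. We define an arc $\sigma(a^+)\subset D_I$, from $a$ to the geodesic bounding $D_I$, such that
\begin{equation}\label{side_eq}
\sigma(a^+)\cap D_J=(A|_{D_J})^{-1}\big(\sigma(A(a)^+)\big).
\end{equation}
If $a$ is periodic, put $\sigma(a^+)=\partial T_a\cap D_I$. This is a single half-line. That is clear for a cusp. In the hyperbolic case, the inverse of the return map is a M\"obius map sending $I$ onto a proper subarc, so its other fixed point is not in $I$, and the claim follows. If $a$ is strictly preperiodic, use \eqref{side_eq} as an inductive definition of $\sigma(a^+)\cap D_J$, and prolong this arc by a horizontal segment up to the geodesic bounding $D_I$. Define $\sigma(b^-)$ in the same way.

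If the sets $T_a$ are thin enough, these two \emph{sides} lie so close to $a$ and $b$ that they are disjoint, and each meets the half-plane of only one child. Let $N_I\subset D_I$ be the closed region bounded by $I$, the two sides, and the geodesic segment joining them, which we call the \emph{top}. For arcs of higher level, define $N_I$ by pulling back under $A$. By \eqref{side_eq}, the regions $N_I$ fit together exactly as the trapezoids $N_I^0$ do. The children lie in the parent, and the outer sides of the first and last children lie along the sides of the parent.

\smallskip
\noindent\emph{Step 2: edges.} In both $\M$ and $\D$, a side of level $0$ is the union of a side of level $1$ and a compact piecewise smooth arc. Let $H$ match these compact arcs, and also the tops of level $0$, at constant speed. The equation $A\circ H=H\circ m_d$ then defines $H$ on the sides and tops of all levels.

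\smallskip
\noindent\emph{Step 3: faces.} Consider the \emph{faces} $\D\setminus\bigcup_I N_I$ and $N_I\setminus\bigcup_{J}N_J$, where $I$ has level $0$ and $J$ runs over its children. Each is a Jordan domain, up to boundary arcs, that touches the circle at finitely many vertices. Near such a vertex $a=h(\theta)$, the face coincides with $T_a$, and the corresponding face in $\M$ coincides with a sector $S_n(\theta)$.

Use coordinates $(t,u)$ on the sector, where $t=-\log r$ and $u\in[0,1]$ is affine in $\varphi$. Use coordinates $(\tau,u)$ on $T_a$, given by
\[
w=a'+e^{\tau+i\vartheta(u)}\quad\text{(hyperbolic case)},\qquad w=iR+\tau e^{i\vartheta(u)}\quad\text{(cusp)}.
\]
Here $a'$ is the other end of the axis, $\{\im w=R\}$ is the horocycle, and $\vartheta$ is affine.

For large $t$, the map $H$ has the form $\tau=f_0(t)$ and $\tau=f_1(t)$ on the two boundary rays. Let $q$ be the eventual period of $a$. By \eqref{sym_eq},
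\[
f_j(t+q\log d)=f_j(t)+\lambda\qquad(j=0,1),
\]
where $\lambda$ is the amount by which a generator of the stabilizer shifts $\tau$ along $\partial T_a$. So $f_0$ and $f_1$ are bi-Lipschitz and $f_0-f_1$ is bounded. Hence
\[
(t,u)\longmapsto\big((1-u)f_0(t)+uf_1(t),\,u\big)
\]
is bi-Lipschitz. We take this as the definition of $H$ for large $t$. Its dilatation is bounded in the hyperbolic case and is $O(t)$ at a cusp.

What remains of each face is a Jordan domain with piecewise smooth boundary and non-zero corner angles. On its boundary $H$ is bi-Lipschitz, so it extends quasiconformally to the interior.

\smallskip
\noindent\emph{Step 4: pulling back.} Define $H$ on the faces of all higher levels by the equation $A\circ H=H\circ m_d$. The half-planes $D_I$ shrink as the level grows, so the faces form a locally finite tiling of $\D$. Thus $H$ is a locally quasiconformal homeomorphism, and (1) and (2) hold. Pulling back does not change the dilatation. The finitely many cusp vertices of Step~3 reach periodic cusps in bounded time, which gives (3).
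\end{proof}

\subsection{Tame cycles}
Let $P$ be a polynomial of degree $d$ with connected Julia set. Call a repelling periodic point $\beta$ \emph{tame} if there is $\kappa>0$ such that
\[
\area\{z:\ |P^k(z)-\beta|<r\text{ for some }k\geq0\}=O(r^\kappa)\qquad(r\to0).
\]
This property depends only on the cycle of $\beta$.

\begin{prop}\label{tame_prop}
If $P$ is not exceptional, then it has infinitely many tame cycles.
\end{prop}

We need a distortion lemma. Say that a subset $X$ of a simply connected hyperbolic domain $U$ is \emph{$(r,\rho)$-thick} if every point of $U$ lies within hyperbolic distance $r$ of the center of a hyperbolic disk of radius $\rho$ contained in $X$.

\begin{lem}\label{thick_lem}
Let $R:W\to U$ be a proper holomorphic map of degree at most $\nu$ between bounded simply connected domains, and let $X\subset U$ be measurable and $(r,\rho)$-thick. Then $\area R^{-1}(X)\geq c\,\area W$, where $c>0$ depends only on $r,\rho,\nu$.
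\end{lem}
\begin{proof}
Let $w\in W$, and take a $\rho$-disk in $X$ centered within distance $r$ of $R(w)$. Uniformize $W$ and $U$ so that $w$ and this center go to $0$. Then $R$ is a Blaschke product with $|R(0)|\leq t$, where $t=t(r)<1$. So it has a zero of modulus at most $t^{1/\nu}$. By the Schwarz lemma, the $\rho$-disk about this zero is mapped into $X$. Thus $R^{-1}(X)$ is $(r',\rho)$-thick, with $r'=r'(r,\nu)$.

Take a maximal disjoint family of $\rho$-disks in $R^{-1}(X)$. The concentric disks of radius $r'+2\rho$ cover $W$. By the Koebe distortion theorem, concentric disks with these two radii have comparable Euclidean areas.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tame_prop}]
\textbf{Case 1: the closure of the critical orbits does not contain $\cJ(P)$.} Infinitely many repelling periodic points $\beta$ lie outside this closure. Take a disk $\Delta$ about $\beta$ that misses it. Take a smaller disk $\Delta'\Subset\Delta$ in the basin of infinity such that the sets $P^{-k}(\Delta')$ are pairwise disjoint. By the Koebe theorem, every branch $\phi$ of $P^{-k}$ on $\Delta$ satisfies $\area\phi(B(\beta,r))\leq Cr^2\area\phi(\Delta')$ for small $r$. The sets $\phi(\Delta')$ are disjoint and lie in a bounded region. Summing over $\phi$ shows that $\beta$ is tame.

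\smallskip
\noindent\textbf{Case 2: two rays land at a repelling periodic point $x_0$.} Let $\Gamma$ be the union of the cycle of $x_0$ and all rays landing on it. Let $g_P$ be the Green function. The \emph{puzzle pieces} of depth $n$ are the components of $\{g_P<d^{-n}\}\setminus P^{-n}(\Gamma)$. They are Jordan domains, any two are nested or disjoint, and $P$ maps each piece of depth $n+1$ properly onto one of depth $n$. The boundary of a piece meets $\cK(P)$ in finitely many \emph{corners}, which are iterated preimages of $x_0$.

\smallskip
\noindent\emph{Choice of $\beta$.} A periodic point $\beta$ off the cycle of $x_0$ lies in one piece $Y_n(\beta)$ of each depth. Its \emph{fiber} $\bigcap_n\overline{Y_n(\beta)}$ is forward invariant under an iterate of $P$. It does not contain $\cJ(P)$, since the rays at $x_0$ separate $\cJ(P)$. So it meets $\cJ(P)$ in a nowhere dense subset.

Each point lies in the closures of a bounded number of pieces of each depth. So only finitely many fibers contain a critical point or a point of the cycle of $x_0$. It follows that infinitely many repelling cycles have none of these fibers. Let $\beta$ belong to such a cycle. We show that $\beta$ is tame.

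Choose $n_0$ so that the closed pieces of depth $n_0$ along the cycle of $\beta$ contain no critical point and no point of the cycle of $x_0$. Let $q\geq n_0$ be a multiple of the period of $\beta$, and put $U_j=Y_{n_0+jq}(\beta)$. Then $P^q:U_{j+1}\to U_j$ is univalent. Also $\overline{U_1}\subset U_0$. For otherwise $\overline{U_1}$ would contain a corner of $U_0$, and $\overline{Y_q(P^{n_0}(\beta))}$ would meet the cycle of $x_0$.

Let $\Omega_j$ be the set of points whose orbit meets $U_j$. The domain $U_j$ contains a disk about $\beta$ of radius comparable to $|(P^q)'(\beta)|^{-j}$. So it suffices to find $c>0$ with
\begin{equation}\label{decay_eq}
\area\Omega_{j+1}\leq(1-c)\area\Omega_j\qquad\text{for all }j\geq0.
\end{equation}

\smallskip
\noindent\emph{A thick set.} Let $X$ be the set of points of $U_0$ whose orbit never meets $U_1$. We claim that $X$ is thick in $U_0$. The forward orbit of $\partial U_0$ avoids $U_0$, hence $\overline{U_1}$. A boundary point that is not a corner escapes to infinity, so it has a neighborhood whose orbits avoid $U_1$. By compactness, this gives thickness outside any neighborhood of the corners.

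Let $v$ be a corner, let $P^k(v)=x_0$, and let $k'$ be the period of the rays at $x_0$. The local inverse of $P^{k'}$ at $x_0$ lifts under $P^k$ to a conformal contraction $\chi$ at $v$ that preserves the rays landing at $v$. Thus $P^{k+k'}\circ\chi=P^k$. Near $v$, the map $\chi$ preserves $U_0$. It also maps $X$ into $X$, because the first $k+k'$ iterates of a point near $v$ avoid $U_1$. In a linearizing coordinate $\chi$ is a similarity. So near $v$ it preserves the metric $|dz|/\dist(z,\partial U_0)$, which is comparable to the hyperbolic metric. The compactness argument above gives thickness on a fundamental annulus of $\chi$, with disks and connecting paths inside the linearizing neighborhood. The iterates of $\chi$ spread it to a punctured neighborhood of $v$. This proves the claim.

\smallskip
\noindent\emph{Proof of \eqref{decay_eq}.} Since pieces are nested or disjoint, $\Omega_j$ is a disjoint union of pieces $W$ on each of which the first landing time $k$ in $U_j$ is constant, with $P^k(W)=U_j$. The pieces $W,P(W),\dots,P^k(W)$ are disjoint; otherwise one would be contained in a later one, and $W$ would land earlier. So each critical point lies in at most one of them. Hence
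\[
R=P^{k+jq}:W\to U_0
\]
is proper, of degree at most $2^{d-1}$.

A point $z\in R^{-1}(X)$ does not meet $U_j$ before time $k$. If it met $U_{j+1}$ at a time $k''\geq k$, it would meet $U_1$ at time $k''+jq$, contrary to $R(z)\in X$. So $R^{-1}(X)$ misses $\Omega_{j+1}$. Lemma~\ref{thick_lem} gives $\area(W\setminus\Omega_{j+1})\geq c\area W$. Since $\Omega_{j+1}\subset\Omega_j$, summing over $W$ gives \eqref{decay_eq}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
We use David's theorem \cite{Dav88} in the following form \cite[Theorems~20.6.2 and~20.4.19]{AIM09}. Suppose that the dilatation of a Beltrami coefficient $\mu$ on the sphere exceeds $n$ only on a set of area $O(e^{-\kappa n})$, for some $\kappa>0$. Then the Beltrami equation has a homeomorphic solution of class $W^{1,1}$. Moreover, two homeomorphic $W^{1,1}_{\mathrm{loc}}$ solutions on an open set differ by a conformal map.

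Let $\psi_P:\M\to\widehat\C\setminus\cK(P)$ be a conformal map conjugating $m_d$ to $P$. We label the external rays so that the ray $\theta$ is the image of the vertical line over $\theta$. If $\theta$ is rational, this ray lands at a point $x(\theta)$, and $\psi_P(w)\to x(\theta)$ as $w\to\theta$ in $S_0(\theta)$. Every repelling periodic point is the landing point of a periodic ray \cite[\S18]{Mil06}.

If $G$ is uniform, let $A$ be any map of degree $d$ from \S\ref{proofB_subsec}. If $G$ has $k\geq1$ cusps, choose $k$ tame cycles by Proposition~\ref{tame_prop}, and a cycle of rays landing on each. Then choose $A$ so that its parabolic cycles correspond to these cycles of angles.

\smallskip
\noindent\emph{The Beltrami coefficient.} Put $\Psi=H\circ\psi_P^{-1}$. Let $\mu$ be the Beltrami coefficient of $\Psi$ on the basin of infinity, and let $\mu=0$ on $\cK(P)$. If $G$ is uniform, the dilatation of $\mu$ is bounded. Otherwise let $h(\theta)$ be a periodic cusp. The point $x(\theta)$ is repelling, and a local inverse branch of an iterate of $P$ shifts the sectors $\psi_P(S_n(\theta))$ towards it. So $\psi_P(S_n(\theta))$ lies in a disk about $x(\theta)$ whose radius is exponentially small in $n$. By tameness and Proposition~\ref{ext_prop}(3), $\mu$ satisfies David's condition. In both cases, let $\Phi$ be a homeomorphic solution.

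\smallskip
\noindent\emph{The map.} For $j=0,1$, put $\fP_j=\Phi\big(\cK(P)\cup\Psi^{-1}(\cD_{1-j})\big)$, and rename $\fP_0,\fP_1$ as $\fP_{\mathrm{in}},\fP_{\mathrm{out}}$; thus $\fP_{\mathrm{in}}$ is built from the half-planes of level $1$ and $\fP_{\mathrm{out}}$ from those of level $0$. Define $F=\Phi\circ\widetilde F\circ\Phi^{-1}:\fP_{\mathrm{in}}\to\fP_{\mathrm{out}}$, where
\[
\widetilde F=P\ \text{ on }\cK(P),\qquad\widetilde F=\Psi^{-1}\circ A\circ\Psi\ \text{ on }\Psi^{-1}(\cD_1).
\]
The maps $\Phi$ and $\Psi$ have the same Beltrami coefficient on the basin. So $\Psi\circ\Phi^{-1}$ is conformal there, and it conjugates $F$ to $A$. Also, $\Phi$ is conformal on $\Int\cK(P)$.

By Proposition~\ref{ext_prop}(1), $\widetilde F=P$ and $P^*\mu=\mu$ on $\cK(P)\cup\psi_P(\cN)$. This set is a neighborhood of every point of $\cK(P)$, except the points $x(\theta)$ with $h(\theta)$ of level $1$. In its interior, $\Phi\circ P$ and $\Phi$ solve the same Beltrami equation. So $F$ is holomorphic there away from the critical points, and these are removable.

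To check continuity at $x(\theta)$, it remains to consider points of $\Psi^{-1}(D_J\setminus N_J)$, where $J$ has level $1$ and ends at $h(\theta)$. The map $A$ sends $D_J\setminus N_J$ to $D_{A(J)}\setminus N_{A(J)}$, which lies outside $H(\cN)$. By Proposition~\ref{ext_prop}(2), as such points approach the end $\theta$, their images under $\widetilde F$ tend to $x(d\theta)=P(x(\theta))$. So $F$ is continuous.

\smallskip
\noindent\emph{The polygons.} The complements of $\fP_{\mathrm{out}}$ and $\fP_{\mathrm{in}}$ are conformal images of the open ideal polygons spanned by the vertices of levels $0$ and $1$. Their open edges are analytic. By Proposition~\ref{ext_prop}(2) they land at the points $\Phi(x(\theta))$. So both sets are pinched polygons, and two vertices are identified exactly when their rays land together.

Rays that land together have the same period and preperiod \cite[\S18]{Mil06}. By the form of $N$, a ray that lands with a ray of level $0$ therefore has level $0$. So the singular points of $\fP_{\mathrm{out}}$ are of the same kind for $\fP_{\mathrm{in}}$. The two boundaries meet only at these points, because each arc has at least two children. The singular points of $\fP_{\mathrm{in}}$ are the preimages of those of $\fP_{\mathrm{out}}$. Finally, $F$ has degree $d$ and maps interior to interior and boundary to boundary, so it is proper on interior components.

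Thus $F:\fP_{\mathrm{in}}\to\fP_{\mathrm{out}}$ is a degenerate polynomial-like map. Every point of $\D$ eventually leaves $\cD_1$ under $A$, so $\cK(F)=\Phi(\cK(P))$. The maps $\Psi\circ\Phi^{-1}$ and $\Phi$ give (I) and (II). \qed

\smallskip
When $G$ is uniform, one map $A$ serves all polynomials of degree $d$. In that case $\Phi$ is quasiconformal, satisfies $\overline\partial\Phi=0$ almost everywhere on $\cK(P)$, and conjugates $P$ to $F$ on a pinched neighborhood of $\cK(P)$. So it is a hybrid conjugacy, as in \cite[Theorem~5.7]{LMM26a}.

\section{The remaining polynomials}

We finish by recording how much of Theorem~\ref{thmA}(2) is unconditional.

\begin{prop}\label{nonexc_prop}
A polynomial with connected Julia set is not exceptional if it is geometrically finite, if all its fixed points are repelling, or if it is quadratic.
\end{prop}
\begin{proof}
In the first case, the closure of the critical orbits meets the Julia set in a finite set. In the second case there are $d$ fixed points but only $d-1$ fixed rays. So some fixed point is the landing point of a periodic ray that is not fixed, and hence of at least two rays.

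A quadratic polynomial that falls under neither case has an irrationally indifferent fixed point. By \cite[Theorem~1.2]{DL22}, it then has a compact invariant set that contains the critical point and on which it is injective. Such a set cannot contain the Julia set.
\end{proof}

The case left open is that of a non-uniform lattice and an exceptional polynomial, necessarily of degree at least three. We do not know whether such polynomials exist. The hypothesis enters only through Proposition~\ref{tame_prop}: the proof of Theorem~\ref{thmA} mates a lattice with $k$ cusps with any polynomial that has connected Julia set and $k$ tame cycles.

\end{document}
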